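\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fan}{\mathsf{fan}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\wrap}{\mathsf{wrap}}
\newcommand{\unwrap}{\mathsf{unwrap}}
\newcommand{\up}{\mathord{\Uparrow}}
\newcommand{\down}{\mathord{\Downarrow}}
\newcommand{\seq}{\mathbin{\fatsemi}}

\title{A Direct Proof of Univalence for the Envelope Duploid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Szilvasy has associated to every adjunction a single-sorted duploid,
the envelope duploid, and has shown it to be univalent when the
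adjunction is fully equalizing and its two categories are univalent.
We give a short, self-contained proof of this theorem. Composition is
expressed by one formula, valid for both polarities. One calculation
with that formula shows that a linear-and-thunkable isomorphism is
just a pair of isomorphisms in the two categories. Univalence follows,
and so does its converse: the envelope duploid of a fully equalizing
adjunction is univalent only if both categories are.

\keywords{Univalent Foundations \and Duploids \and Adjunctions \and
Equalizing Requirement}
\end{abstract}

\section{Introduction}

This paper concerns the duploid that arises from an adjunction
$L \dashv R : \NN \to \PP$. Duploids were introduced by
Munch-Maccagnoni~\cite{MM14} to model call-by-value and call-by-name
evaluation together. Their composition need not be associative. A
morphism that can always be reassociated when it comes first is called
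\emph{thunkable}, and one that can always be reassociated when it
comes last is called \emph{linear}.

\subsubsection{Univalence}
A category is univalent when identifications of its objects agree with
isomorphisms~\cite{AKS15}. Szilvasy~\cite{Szi26} calls a duploid
univalent when they agree with linear-and-thunkable isomorphisms.
Munch-Maccagnoni's duploid of an adjunction fails this condition in
general, because its objects carry a polarity tag. The main result
of~\cite{Szi26} is that a replacement, the \emph{envelope duploid}
$\EE[L \dashv R]$, is univalent whenever $\NN$ and $\PP$ are univalent
and $L \dashv R$ is fully equalizing.

\subsubsection{Contribution}
We reprove this result under the same hypotheses, including the
construction of the duploid (Theorems~\ref{thm:duploid}
and~\ref{thm:main}).

The proof in~\cite{Szi26} is organized by polarity. It reduces
univalence to that of a negative and a positive subcategory, and shows
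these to be isomorphic to $\NN$ and $\PP$. For this it must show that
polarity is invariant under isomorphism, characterize the polarities
by equations, deduce from those equations that certain units and
counits are invertible, turn semantic polarities into polarity
choices, and identify each object with one of its shifts.

We need none of these steps. An envelope object $a$ consists of
objects $a^+ : \PP$ and $a^- : \NN$ joined by an oblique morphism
$c_a$, which serves as its identity. We show that a
linear-and-thunkable $f \colon a \to b$ factors uniquely as
\[
  f \;=\; u\,c_b \;=\; c_a\,v,
  \qquad u \colon a^+ \to b^+,\quad v \colon a^- \to b^- .
\]
So an isomorphism out of $a$ amounts to an isomorphism out of $a^+$
together with one out of $a^-$, and this is the theorem. Polarities do
not appear in that argument, because we first write composition in a
form that does not mention them. The argument also gives the converse
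of the theorem, which is not stated in~\cite{Szi26}.

\subsubsection{Related Work}
The envelope duploid, its shifts, its comparison with the original
construction and the notion of univalent duploid are all due to
Szilvasy~\cite{Szi26}, whose proof is the only earlier one that we
know of. That proof is formalized in \textsc{Rocq}; ours has not been
machine-checked.

The equalizing requirement goes back to Moggi~\cite{Mog91}. Its
connection with thunkability is due to F\"uhrmann~\cite{Fuh99} for
monads and to Munch-Maccagnoni~\cite{MM14} for adjunctions. Our
Lemma~\ref{lem:factor} is a form of that connection, and the test for
thunkability in its proof is adapted from
\cite[Propositions~13 and~14]{MM14}. What we add is that the test
applies uniformly to every envelope object.

Oblique morphisms are taken from Levy~\cite{Levy05}. We calculate with
them in the collage of the adjunction, as do Mangel, Melli\`es and
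Munch-Maccagnoni~\cite{MMM26}. Oblique morphisms and commuting squares
form a comma category, known as the envelope of the
adjunction~\cite{AL21}, and our last step follows the usual structure
identity argument for such categories~\cite[Sec.~9.8]{HoTT}. We use no
result of~\cite{Szi26}, nor any other result about duploids.

\section{Type Theory}

The setting is that of~\cite{Szi26}: intensional Martin-L\"of type
theory with function extensionality and propositional truncation. We
do not use universes, choice or excluded middle. The word ``or'' is
truncated, and ``there is a unique'' asserts that a type is
contractible, which is a proposition. Categories have hom-sets but are
not assumed univalent.

We recall the \emph{fundamental theorem of identity types}
\cite[Ch.~11]{Rij25}, \cite[Theorem~5.8.2]{HoTT}. Given $a : A$ and
maps $(a = x) \to B(x)$ for $x : A$, these maps are all equivalences
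if and only if $\sum_{x:A} B(x)$ is contractible.

A category $\C$ is \emph{univalent} if the maps
$(a = b) \to (a \cong b)$ taking reflexivity to the identity are
equivalences. By the fundamental theorem, this holds if and only if
the \emph{fan}
\[
  \fan_\C(a) \;:\equiv\; \textstyle\sum_{b:\C}\,(a \cong b)
\]
is contractible for every $a : \C$.

\section{Unital Magmoids and Duploids}

We follow the definitions of~\cite{Szi26}. All composites are written
in diagrammatic order.

\begin{definition}
A \emph{unital magmoid} has a type of objects, hom-sets, identities
and a composition $\seq$ satisfying the two unit laws. Consider the
equation
\[
  (f \seq g) \seq h \;=\; f \seq (g \seq h).
\]
We call $f$ \emph{thunkable} if it holds for all composable $g,h$; we
call $g$ \emph{intermediate} if it holds for all $f,h$; and we call
$h$ \emph{linear} if it holds for all $f,g$. An object is
\emph{negative} if every morphism into it is thunkable, and
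\emph{positive} if every morphism out of it is linear.
\end{definition}

These properties are propositions. Identities are thunkable,
intermediate and linear by the unit laws. If $f$ and $f'$ are
thunkable then so is $f \seq f'$, since both of its bracketings with
$g,h$ reassociate to $f \seq (f' \seq (g \seq h))$; the same holds
dually for linear morphisms. The linear-and-thunkable morphisms of a
unital magmoid $\D$ therefore form a category $\D_{lt}$. We write
$a \cong_{lt} b$ for the type of its isomorphisms.

\begin{definition}
A (\emph{single-sorted}) \emph{duploid} is a unital magmoid $\D$ in
which every object is negative or positive, together with the
following \emph{shifts} for each object $a$:
\begin{enumerate}
\item a negative object $\up a$ and a linear
  $\force_a \colon \up a \to a$, with a linear-and-thunkable inverse
  $\delay_a$;
\item a positive object $\down a$ and a thunkable
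  $\wrap_a \colon a \to \down a$, with a linear-and-thunkable inverse
  $\unwrap_a$.
\end{enumerate}
The duploid is \emph{univalent} if the category $\D_{lt}$ is
univalent.
\end{definition}

\section{Duploids from Adjunctions}

Fix an adjunction with left adjoint $L \colon \PP \to \NN$, right
adjoint $R \colon \NN \to \PP$, unit $\eta$ and counit $\epsilon$. In
Sec.~\ref{sec:construction} we build its envelope duploid, and in
Sec.~\ref{sec:univalence} we prove univalence. Throughout, ``dually''
refers to the adjunction $R^{\mathsf{op}} \dashv L^{\mathsf{op}}$.
Passing to it reverses all composites, exchanges the roles of $\PP$
and $\NN$, and exchanges thunkable with linear.

\subsection{Construction}
\label{sec:construction}

\subsubsection{Morphisms}
For $p : \PP$ and $n : \NN$, an \emph{oblique morphism}
$f : \OO(p,n)$ is a pair of \emph{mates} $f^\flat \colon Lp \to n$ and
$f^\sharp \colon p \to Rn$ that correspond under the adjunction.
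Either mate may be chosen freely, and it determines $f$.

We write composition in $\PP$ and in $\NN$ by juxtaposition. We do the
same for the actions of $u \colon p' \to p$ and $v \colon n \to n'$ on
oblique morphisms, which are given by
\[
  (u f v)^\sharp = u\,f^\sharp\,R(v), \qquad
  (u f v)^\flat = L(u)\,f^\flat\,v .
\]
Juxtaposition is associative. Define $r_p : \OO(p,Lp)$ by
$r_p^\flat = \id$, and $e_n : \OO(Rn,n)$ by $e_n^\sharp = \id$. Then
$r_p^\sharp = \eta_p$ and $e_n^\flat = \epsilon_n$. Comparing mates,
every $f : \OO(p,n)$ satisfies
\begin{equation}\label{eq:mates}
  f \;=\; r_p\,f^\flat \;=\; f^\sharp\,e_n .
\end{equation}

\subsubsection{Objects}
The objects are those of~\cite{Szi26}, where our $a^+$, $a^-$ and
$c_a$ are written $\pi^\oplus a$, $\pi^\ominus a$ and
$\mathsf{cross}\,a$.

\begin{definition}
An \emph{envelope object} $a$ is a triple $(a^+,a^-,c_a)$ with
$a^+ : \PP$, $a^- : \NN$ and $c_a : \OO(a^+,a^-)$, such that
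$c_a^\sharp$ or $c_a^\flat$ is invertible.
\end{definition}

The last condition is truncated, so it is a proposition. The basic
examples are $\iota^\ominus n :\equiv (Rn,n,e_n)$ and
$\iota^\oplus p :\equiv (p,Lp,r_p)$.

\subsubsection{Composition}
The following lemma lets us define composition without cases.

\begin{lemma}\label{lem:mediator}
For every envelope object $b = (p,n,c)$ there is a unique
$d_b : \OO(Rn,Lp)$ such that $c^\sharp d_b = r_p$ and
$d_b\,c^\flat = e_n$.
\end{lemma}
\begin{proof}
The claim is a proposition, so by duality we may assume that
$c^\sharp$ is invertible. The first equation then has the unique
solution $d_b = (c^\sharp)^{-1} r_p$. By~\eqref{eq:mates}, it
satisfies $d_b\,c^\flat = (c^\sharp)^{-1} c = e_n$.
\qed
\end{proof}

For an envelope object $b$ and any $f : \OO(p,b^-)$ and
$g : \OO(b^+,n)$, put
\[
  f \seq_b g \;:\equiv\; f^\sharp\,d_b\,g^\flat \;:\; \OO(p,n).
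\]
Since $(uf)^\sharp = u f^\sharp$ and $(gv)^\flat = g^\flat v$, we have
\begin{equation}\label{eq:natural}
  (uf) \seq_b g = u\,(f \seq_b g), \qquad
  f \seq_b (gv) = (f \seq_b g)\,v .
\end{equation}
Lemma~\ref{lem:mediator} and~\eqref{eq:mates} give
$c_b \seq_b g = r_{b^+}\,g^\flat = g$ and
$f \seq_b c_b = f^\sharp e_{b^-} = f$. Together
with~\eqref{eq:natural}, these unit laws give
\begin{equation}\label{eq:cancel}
  (u\,c_b) \seq_b g = u g, \qquad f \seq_b (c_b\,v) = f v .
\end{equation}

\begin{definition}
The unital magmoid $\EE = \EE[L \dashv R]$ has the envelope objects as
objects and $\OO(a^+,b^-)$ as morphisms $a \to b$. Its identities are
$\id_a :\equiv c_a$, and its composition at $b$ is $\seq_b$.
\end{definition}

\begin{remark}\label{rem:same}
This is the composition of~\cite[Sec.~5.1]{Szi26}. If $c_b^\sharp$ is
invertible, every $f$ into $b$ equals $u\,c_b$ for
$u = f^\sharp (c_b^\sharp)^{-1}$, and the composite with $g$ is
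defined there to be $ug$. This agrees with~\eqref{eq:cancel}. The case
of invertible $c_b^\flat$ is dual.
\end{remark}

\subsubsection{Polarities and Shifts}
The duploid axioms all come from one observation.

\begin{lemma}\label{lem:pure}
A morphism $a \to b$ of $\EE$ is thunkable if it has the form
$u\,c_b$, and linear if it has the form $c_a v$.
\end{lemma}
\begin{proof}
For $g \colon b \to x$ and $h \colon x \to y$,
equations~\eqref{eq:natural} and~\eqref{eq:cancel} give
\[
  ((u\,c_b) \seq_b g) \seq_x h \;=\; (ug) \seq_x h
  \;=\; u\,(g \seq_x h) \;=\; (u\,c_b) \seq_b (g \seq_x h).
\]
The second claim is dual.
\qed
\end{proof}

\begin{theorem}\label{thm:duploid}
$\EE$ is a duploid, with $\up a :\equiv \iota^\ominus a^-$ and
$\down a :\equiv \iota^\oplus a^+$.
\end{theorem}
\begin{proof}
If $c_b^\sharp$ is invertible, every morphism into $b$ has the form
$u\,c_b$ (Remark~\ref{rem:same}), so $b$ is negative by
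Lemma~\ref{lem:pure}. Dually, $b$ is positive if $c_b^\flat$ is
invertible. Hence every object is negative or positive, $\up a$ is
negative, and $\down a$ is positive.

Put $\force_a :\equiv c_{\up a} \colon \up a \to a$ and
$\delay_a :\equiv c_a \colon a \to \up a$. Both are linear by
Lemma~\ref{lem:pure} with $v = \id$, and $\delay_a$ is thunkable
because $\up a$ is negative. They are mutually inverse by the unit
laws: $c_{\up a} \seq_a c_a = c_{\up a}$ and
$c_a \seq_{\up a} c_{\up a} = c_a$. Dually, take
$\wrap_a :\equiv c_{\down a}$ and $\unwrap_a :\equiv c_a$.
\qed
\end{proof}

\begin{remark}
As in~\cite{Szi26}, $\EE$ is weakly equivalent to Munch-Maccagnoni's
duploid. The latter has objects $\NN \amalg \PP$, and inherits its
morphisms and composition from $\EE$ along $\iota^\ominus$ and
$\iota^\oplus$. The comparison functor is thus fully faithful. If
$c_a^\sharp$ is invertible, then $a$ and $\up a = \iota^\ominus a^-$
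are both negative, so $\force_a$ and $\delay_a$ are thunkable and
intermediate as well as linear. With the dual case, this shows that
the functor is essentially surjective.
\end{remark}

\subsection{Univalence and the Equalizing Requirement}
\label{sec:univalence}

\begin{definition}
The adjunction is \emph{positive equalizing} if, for every $q : \PP$,
the unit $\eta_q$ is an equalizer of
$RL(\eta_q),\ \eta_{RLq} \colon RLq \to RLRLq$. It is \emph{negative
equalizing} if, for every $n : \NN$, the counit $\epsilon_n$ is a
coequalizer of $LR(\epsilon_n)$ and $\epsilon_{LRn}$. It is
\emph{fully equalizing} if it is both.
\end{definition}

In~\cite[Sec.~5.4]{Szi26} each of the two notions is defined by a list
of equivalent conditions. Ours is the last on each list, and we use no
other. These conditions give a converse to Lemma~\ref{lem:pure}.

\begin{lemma}\label{lem:factor}
If $L \dashv R$ is positive equalizing, then for every thunkable
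$f \colon a \to b$ in $\EE$ there is a unique $u \colon a^+ \to b^+$
with $f = u\,c_b$. Dually, if it is negative equalizing, then for
every linear $f \colon a \to b$ there is a unique
$v \colon a^- \to b^-$ with $f = c_a v$.
\end{lemma}
\begin{proof}
Let $q :\equiv b^+$ and $x :\equiv \iota^\ominus(Lq)$. We test
thunkability on the path
\[
  a \xrightarrow{\ f\ } b \xrightarrow{\ g \,:\equiv\, r_q\ } x
  \xrightarrow{\ h \,:\equiv\, r_{RLq}\ } \iota^\oplus(RLq).
\]
Any morphism $j$ into $x$ equals $j^\sharp c_x$ by~\eqref{eq:mates},
so $j \seq_x h = j^\sharp h$ by~\eqref{eq:cancel}. In particular
$g \seq_x h = \eta_q h = g\,L(\eta_q)$, where the last two terms agree
because both have $\flat$-mate $L(\eta_q)$. Put
$k :\equiv f \seq_b g$. Thunkability of $f$ and~\eqref{eq:natural}
give
\[
  k^\sharp h \;=\; (f \seq_b g) \seq_x h \;=\; f \seq_b (g \seq_x h)
  \;=\; f \seq_b (g\,L(\eta_q)) \;=\; k\,L(\eta_q).
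\]
Taking $\sharp$-mates, we get
$k^\sharp \eta_{RLq} = k^\sharp RL(\eta_q)$. So there is a unique $u$
with $k^\sharp = u\,\eta_q$, that is, with $k = ug$.

It remains to see that $k = ug$ if and only if $f = u\,c_b$. The
``if'' direction is~\eqref{eq:cancel}. Conversely,
$c_b = g\,c_b^\flat$ by~\eqref{eq:mates}, so $k = ug$ implies
\[
  f \;=\; f \seq_b (g\,c_b^\flat) \;=\; k\,c_b^\flat
  \;=\; u\,g\,c_b^\flat \;=\; u\,c_b ,
\]
using the unit law and~\eqref{eq:natural}.
\qed
\end{proof}

We can now compute the fans of $\EE_{lt}$. No univalence is assumed
for this.

\begin{lemma}\label{lem:fans}
If $L \dashv R$ is fully equalizing, then for every envelope object
$a$,
\[
  \fan_{\EE_{lt}}(a) \;\simeq\; \fan_\PP(a^+) \times \fan_\NN(a^-).
\]
\end{lemma}
\begin{proof}
Fix $q : \PP$ and $m : \NN$. Let $X$ be the type of pairs $(c,f)$ such
that $b :\equiv (q,m,c)$ is an envelope object and
$f : a \cong_{lt} b$. Apart from the two oblique morphisms $c$ and
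$f$, all the data in $X$ are propositions. We give a bijection
\[
  X \;\simeq\; (a^+ \cong q) \times (a^- \cong m).
\]
Summing it over $q$ and $m$ proves the lemma.

Given $(c,f)$, let $f'$ be the inverse of $f$. By
Lemma~\ref{lem:factor}, write $f = uc = c_a v$ and
$f' = u'c_a = c\,v'$. By~\eqref{eq:cancel},
\[
  u u' c_a \;=\; f \seq_b f' \;=\; c_a v v' .
\]
The middle term is $\id_a = c_a$, so the uniqueness in
Lemma~\ref{lem:factor}, applied to $\id_a$, gives $uu' = \id$ and
$vv' = \id$. Symmetrically, $u'u = \id$ and $v'v = \id$. We send
$(c,f)$ to the pair of isomorphisms $(u,v)$.

Given isomorphisms $(u,v)$, put $c :\equiv u^{-1} c_a v$. Each mate of
$c$ is the corresponding mate of $c_a$ composed with isomorphisms, so
$b :\equiv (q,m,c)$ is an envelope object. By Lemma~\ref{lem:pure},
the morphisms
\[
  f :\equiv c_a v = uc \colon a \to b, \qquad
  f' :\equiv u^{-1} c_a = c\,v^{-1} \colon b \to a
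\]
are linear and thunkable. By~\eqref{eq:cancel},
$f \seq_b f' = uf' = c_a$ and $f' \seq_a f = u^{-1} f = c$. We send
$(u,v)$ to $(c,f)$.

Starting from $(u,v)$, we recover it by the uniqueness in
Lemma~\ref{lem:factor}. Starting from $(c,f)$, we obtain
$(u^{-1} c_a v,\ c_a v)$, which is $(c,f)$ because $uc = c_a v = f$.
\qed
\end{proof}

The ``if'' direction of the next statement is the main theorem
of~\cite{Szi26}.

\begin{theorem}\label{thm:main}
Let $L \dashv R : \NN \to \PP$ be fully equalizing. The envelope
duploid $\EE[L \dashv R]$ is univalent if and only if $\NN$ and $\PP$
are univalent.
\end{theorem}
\begin{proof}
A product is contractible if and only if both factors are. By
Lemma~\ref{lem:fans}, $\EE$ is therefore univalent if and only if
$\fan_\PP(a^+)$ and $\fan_\NN(a^-)$ are contractible for every $a$.
These are all the fans of $\PP$ and $\NN$, since
$p = (\iota^\oplus p)^+$ and $n = (\iota^\ominus n)^-$.
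\qed
\end{proof}

\begin{remark}
Univalence \emph{as a unital magmoid}~\cite{Szi26} refers to those
linear-and-thunkable isomorphisms that, together with their inverses,
are also intermediate. It follows at once. If $\EE_{lt}$ is univalent,
each of its isomorphisms comes from an identification, so by path
induction it and its inverse are intermediate. The two classes of
isomorphisms then coincide.
\end{remark}

\section{Conclusions and Future Work}

We have proved univalence of the envelope duploid from the
equations~\eqref{eq:natural} and~\eqref{eq:cancel} and a single use of
the equalizing requirement, up to duality. The reason behind the
theorem is visible in Lemmas~\ref{lem:pure} and~\ref{lem:factor}. For
a fully equalizing adjunction, the linear-and-thunkable morphisms
$a \to b$ are exactly the commuting squares $u\,c_b = c_a v$, and
by~\eqref{eq:cancel} they compose as squares do. Thus $\EE_{lt}$ is a
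full subcategory of the comma category $L \downarrow \NN$.

A natural next step is to formalize this argument alongside the
development of~\cite{Szi26}. The comma category description may also
be of use for the Rezk completion of duploids, which is left open
there and which we have not addressed.

\end{document}
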